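# Thresholds for Survival and Destruction of Colliding Discrete Breathers in Two-Species Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions between discrete breathers of different atomic species in an optical lattice are treated analytically, using two coupled discrete nonlinear Schrödinger equations. For broad breathers with relative velocity $w$ we obtain the outgoing state with error bounds, including at interspecies couplings $\Lambda_{12}$ large enough to destroy them. Each species is fully transmitted and acquires a phase proportional to its own density and to $\Lambda_{12}^2/w^3$. This defines an explicit coupling $\Lambda^c\propto w^{3/2}$. While the mean-field energy remains small compared with the band width, we prove that a breather survives for $|\Lambda_{12}|\le\Lambda^c$ and disperses completely for $|\Lambda_{12}|\ge8\Lambda^c$. Strong attraction therefore destroys fast breathers just as strong repulsion does. For slow breathers with attractive coupling we give a closed-form condition that excludes both passage and destruction for all times.

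## I. Introduction

A repulsive Bose-Einstein condensate in an optical lattice supports localized states, because the effective mass is negative near the top of the band [1,2]. In a binary mixture two such discrete breathers can be made of different species. The force between them can then be tuned independently of the forces that hold them together.

Campbell, Oppo and Borkowski [3] simulated their collisions in the tight-binding approximation. As the interspecies coupling went from strongly attractive to strongly repulsive, they found elastic reflection, splitting, transmission and mutual destruction. They located the boundaries numerically for one initial condition and explained the regimes qualitatively by the negative effective mass.

Related collisions have been studied with variational models, both on single-species lattices [4] and in two-component fibres [5], and recently by simulation in driven lattices [6]. Expansions in the inverse velocity at fixed coupling give phase and position shifts, weak radiation and exponentially small exchange between the components [7,8]. Fast solitons of a single continuum equation have been proved to pass through each other almost unchanged [9]. To our knowledge, no controlled theory reaches the couplings at which breathers of different species are destroyed.

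Here we give such a theory for the lattice equations of Ref. [3]. Following Holmer, Marzuola and Zworski [10], we divide the evolution into a short interaction and a long integrable stage. For the interaction we adapt to the lattice Grenier's amplitude-phase decomposition [11], in the analytic setting used by Gérard and by Carles and Gallo [12].

Section II introduces the model. Section III treats slow breathers. The collision law and the thresholds for fast breathers are stated in Section IV and proved in Section V.

## II. The two-species lattice model

For equal atom numbers, the model of Ref. [3] on an infinite lattice is

$$
i\frac{dz_{j,n}}{d\tau}=-\gamma_j(z_{j,n+1}+z_{j,n-1})+\left(\Lambda_{jj}|z_{j,n}|^2+\Lambda_{12}|z_{l,n}|^2\right)z_{j,n}.\tag{1}
$$

Here $j=1,2$, $l=3-j$, $\gamma_j>0$, $\Lambda_{jj}>0$ and $\sum_n|z_{j,n}|^2=1$. The band is $\omega_j(p)=-2\gamma_j\cos p$. A packet with pseudomomentum $p_j$ has velocity $c_j$ and effective mass $-1/d_j$, where

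$$
c_j=2\gamma_j\sin p_j,\qquad d_j=-2\gamma_j\cos p_j .
$$

We take $d_j>0$ and $w=c_1-c_2>0$. A stationary target corresponds to $p_2=\pi$.

### A. Scaling of broad breathers

Breathers of width $1/\varepsilon$ have $\Lambda_{jj}=\varepsilon\lambda_j$. We put $x=\varepsilon n$, $s=\varepsilon\tau$, $\xi_j=x-c_js$ and

$$
z_{j,n}=\sqrt\varepsilon\,U_j(\xi_j,s)\,e^{i[p_jn-\omega_j(p_j)\tau]}.\tag{2}
$$

Define

$$
W_j(k)=\omega_j(p_j+k)-\omega_j(p_j)-c_jk=-\tfrac12d_jk^2+O(k^3),
$$

and let $P_j$ be the Fourier multiplier $P_j(q)=W_j(\varepsilon q)/\varepsilon^2$. With $D_j=\partial_s+c_j\partial_x$, Eq. (1) becomes

$$
iD_jU_j=\varepsilon P_jU_j+\left(\varepsilon\lambda_j|U_j|^2+\Lambda_{12}|U_l|^2\right)U_j.\tag{3}
$$

We solve Eq. (3) for all real $x$. Its restriction to the sites solves Eq. (1) exactly. Sobolev estimates pass to the lattice through $\varepsilon\sum_n|F(\varepsilon n+x_0)|^2\le C\|F\|_{H^1}^2$.

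On the slow time scale $T=\varepsilon^2\tau+\text{const}$, an isolated envelope obeys, as $\varepsilon\to0$,

$$
i\partial_TB_j=\tfrac12d_j\partial_\xi^2B_j+\lambda_j|B_j|^2B_j.\tag{4}
$$

The breather profile is the soliton of this equation,

$$
A_j(\xi)=\sqrt{\kappa_j/2}\;\operatorname{sech}\kappa_j\xi,\qquad \kappa_j=\lambda_j/(2d_j).\tag{5}
$$

### B. Range of the parameters

In Sections IV and V we let $\varepsilon\to0$ at fixed $\gamma_j$, $p_j$ and $\lambda_j$. We fix $0<\alpha<1/2$ and $0<\delta<\alpha/5$, and allow any coupling with

$$
|\Lambda_{12}|\le\varepsilon^{\alpha-1}.\tag{6}
$$

Since $\alpha$ can be arbitrarily small, the mean-field energy need only be smaller than the band width by some power of $\varepsilon$. We write

$$
\eta=\varepsilon\Lambda_{12},\qquad h=\max(|\eta|,\sqrt\varepsilon),\qquad S=\varepsilon^{-\delta},
$$

so that $hS^5\to0$.

The packets start at $s=-S$, a distance $wS$ apart, with $U_j=A_j(\xi_j)$. The profiles $A_j$ may be any functions of unit $L^2$ norm that are analytic and exponentially decaying in a strip around the real axis. This includes Eq. (5) and the Gaussians of Ref. [3]. The lattice norms then equal one up to exponentially small terms.

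The symbol $O(\varepsilon^\infty)$ means smaller than every power of $\varepsilon$. Constants do not depend on $\varepsilon$ or $\Lambda_{12}$.

## III. Interaction of slow breathers

We begin with attractive coupling, $\Lambda_{12}<0$, where an energy argument of the type used for orbital stability [13] can be made explicit. No limit is taken in this section. We assume only that $\Gamma_j=\gamma_j-\Lambda_{jj}/4>0$.

Let $\rho_{j,n}=|z_{j,n}|^2$. Conservation of the energy and the norms makes

$$
\Delta=\sum_j\left[\gamma_j\sum_n|z_{j,n+1}+z_{j,n}|^2-\frac{\Lambda_{jj}}2\sum_n\rho_{j,n}^2+\frac{\Lambda_{jj}^2}{48\Gamma_j}\right]+|\Lambda_{12}|\sum_n\rho_{1,n}\rho_{2,n}\tag{7}
$$

a constant of motion. We show below that it is nonnegative. Spread $\rho_{j,n}$ uniformly over the unit cell centred at $n$, and let $M_j(X)$ be the fraction of species $j$ to the left of $X$. The median is the point where $M_j=1/2$.

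**Result 1.** *Suppose that $\nu=\max_j8\sqrt{\Gamma_j\Delta}/\Lambda_{jj}<1$ and*

$$
|\Lambda_{12}|\,(1-\nu)^{3/2}\min_j\frac{\Lambda_{jj}}{\gamma_j}>12\Delta.\tag{8}
$$

*Then the two medians never meet, and the density of species $j$ at its median never falls below $(1-\nu)\Lambda_{jj}/(8\gamma_j)$.*

To prove this we use the enclosed mass as coordinate, as in Lagrangian gas dynamics. Drop the species index and set $m_n=M(n)$, so that

$$
m_{n+1}-m_n=\bar\rho_n=\tfrac12(\rho_n+\rho_{n+1})\le\tfrac12 .
$$

Let $u(m)$ be piecewise linear, with $u(m_n)=\rho_n$ and $u(0)=u(1)=0$. Then

$$
\sum_n|z_{n+1}+z_n|^2\ge\sum_n(\sqrt{\rho_{n+1}}-\sqrt{\rho_n})^2\ge\frac14\int_0^1u'^2,
$$

$$
\sum_n\rho_n^2=\sum_n\bar\rho_n^2+\frac14\sum_n(\rho_{n+1}-\rho_n)^2\le\int_0^1u+\frac18\int_0^1u'^2 .
$$

Completing the square shows that each bracket in Eq. (7) is at least

$$
\frac\Gamma4\int_0^1(u'-u_0')^2,\qquad u_0=\frac{\Lambda}{2\Gamma}m(1-m).
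$$

Both brackets and the overlap term therefore lie between $0$ and $\Delta$. In particular $|u-u_0|\le\sqrt{\Delta/\Gamma}\le\nu\Lambda/(8\Gamma)$.

Within cell $n$ we have $|M-m_n|\le\rho_n/2$, and hence

$$
\rho_n\ge\frac{\Lambda}{2\Gamma}\left[M(1-M)-\frac{\rho_n}2-\frac\nu4\right],
\quad\text{that is,}\quad
\rho_n\ge\frac{\Lambda}{2\gamma}\left[M(1-M)-\frac\nu4\right].
$$

This proves the density bound. It also shows that each median is unique, and so continuous in time.

Both densities are thus at least $F(M_j)$, where

$$
F(m)=\tfrac12\min_j(\Lambda_{jj}/\gamma_j)\,[m(1-m)-\nu/4]_+ .
$$

Suppose the medians coincide. To their right put $M=\max(M_1,M_2)$. Since $F$ is nonincreasing on $[1/2,1]$, we have $\rho_1\rho_2\ge F(M)M'$ almost everywhere. The same holds to their left with $M=\min(M_1,M_2)$. Therefore

$$
\sum_n\rho_{1,n}\rho_{2,n}\ge\int_0^1F=\frac{(1-\nu)^{3/2}}{12}\min_j\frac{\Lambda_{jj}}{\gamma_j}.
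$$

By Eq. (8) the overlap term would exceed $\Delta$, which is impossible. This completes the proof.

As an example, take two equal, well separated sech breathers with $\gamma_j=1$, $\Lambda_{jj}=\Lambda\ll1$ and velocities $\pm w/2$ of order $\Lambda$. Then $\Delta=w^2/8+O(\Lambda^3)$, and to leading order the conditions are

$$
w<\frac\Lambda{\sqrt8},\qquad|\Lambda_{12}|>\frac{3w^2}{2\Lambda}\left(1-\frac{\sqrt8\,w}\Lambda\right)^{-3/2}.
$$

The prefactor is the barrier condition for two rigid profiles. The last factor allows for every possible deformation.

## IV. Collision of fast breathers

We now fix $w$ and work in the setting of Section II B. After the collision we use $T=\varepsilon(s-S)$, with $0\le T\le T_0$ and $T_0$ arbitrary but fixed.

**Result 2.** *(a) At $s=S$ and for $|\xi|\le wS/2$,*

$$
U_j=\left[A_j+O(hS^2)\right]\exp i\left[\Phi_j+\frac{\varepsilon\Lambda_{12}^2d_l}{w^3}|A_j|^2+O\!\left(\frac{h^3S^5}{\varepsilon}\right)\right],\tag{9}
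$$

*with the constant phase*

$$
\Phi_j=-\frac{\Lambda_{12}}w+\frac{\varepsilon\Lambda_{12}^2d_j}{2w^3}\int|A_l|^4d\xi .
$$

*The phase error is real, and both error bounds hold for any fixed number of derivatives. Outside this interval $U_j=O(\varepsilon^\infty)$ in every Sobolev norm.*

*(b) For $0\le T\le T_0$, switching off $\Lambda_{12}$ at $T=0$ changes the lattice solution by $O(\varepsilon^\infty)$ in $\ell^2$.*

*(c) If $\varepsilon\Lambda_{12}^2$ is bounded, the solution for these times is given by Eq. (2) with envelope $e^{i\Phi_j}B_j$, up to $O(\varepsilon^{1/2-5\delta})$ in $\ell^2$. Here $B_j$ solves Eq. (4) with*

$$
B_j(\xi,0)=A_j\exp\left(i\varepsilon\Lambda_{12}^2d_l|A_j|^2/w^3\right).\tag{10}
$$

Reflection and trapping of one species by the other thus vanish to all orders. When $\varepsilon\Lambda_{12}^2\ge1$, the phase error in Eq. (9) is smaller than the peak of the density-dependent phase by a factor $O(hS^5)$.

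For the breathers (5), that phase is $\beta_j\operatorname{sech}^2\kappa_j\xi$, with

$$
\beta_j=2\left(\frac{\Lambda_{12}}{\Lambda_j^c}\right)^2,\qquad
\boxed{\;\Lambda_j^c=\left(\frac{8\,d_j\,w^3}{d_l\,\Lambda_{jj}}\right)^{1/2}}\tag{11}
$$

This coupling is of order $\varepsilon^{-1/2}$, well inside the range (6).

We measure the remaining localization by the time-averaged inverse participation ratio,

$$
I_j=\liminf_{T_0\to\infty}\ \lim_{\varepsilon\to0}\ \frac1{T_0}\int_0^{T_0}\frac1\varepsilon\sum_n|z_{j,n}|^4\,dT .\tag{12}
$$

An undisturbed breather has $I_j=\kappa_j/3$.

**Result 3.** *Let the incoming profiles be (5), and let $\beta_j\to\beta\in[0,\infty]$ as $\varepsilon\to0$ within the range (6). For either sign of $\Lambda_{12}$:*

- *If $\beta=0$, breather $j$ is transmitted elastically.*
- *If $\beta\le2$, corresponding to $|\Lambda_{12}|\le\Lambda_j^c$, it survives: $I_j>0$.*
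- *If $128\le\beta\le\infty$, corresponding to $|\Lambda_{12}|\ge8\Lambda_j^c$, it is completely destroyed: $I_j=0$.*

## V. Origin of the collision law

### A. The imprinted phase

A direct Gronwall estimate for Eq. (3) loses a factor $e^{C|\Lambda_{12}|S}$. We avoid this by writing $U_j=b_je^{i\psi_j/\varepsilon}$, with complex $b_j$ and real $\psi_j$. Setting $k_j=\partial_x\psi_j$, we require

$$
D_j\psi_j=-W_j(k_j)-\eta|b_l|^2,\qquad iD_jb_j=\varepsilon P_jb_j+R_j,\tag{13}
$$

with $\psi_j=0$ and $b_j=A_j$ at $s=-S$. Substitution shows that $U_j$ solves Eq. (3) exactly if, omitting the index $j$,

$$
R=\varepsilon\lambda|b|^2b-\frac\gamma\varepsilon\sum_\pm e^{\pm ip}\left\{(e^{\pm ik^\pm}-1)[b(x\pm\varepsilon)-b]+(e^{\pm ik^\pm}-e^{\pm ik})b\right\}.\tag{14}
$$

Here $k^\pm(x)=\int_0^1k(x\pm\varepsilon y)\,dy$. Differentiating the phase equation gives

$$
D_jk_j=-\partial_xW_j(k_j)-\eta\,\partial_x|b_l|^2.\tag{15}
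$$

Let $X_\sigma$ have the norm $\|f\|_\sigma=\|e^{\sigma|\partial_x|}f\|_{H^1}$, and choose $\sigma_0>0$ with $A_j\in X_{\sigma_0}$. These spaces are algebras with a uniform constant, and $\|f_x\|_{\sigma'}\le\|f\|_\sigma/(\sigma-\sigma')$.

We use the abstract Cauchy-Kovalevskaya theorem [14] in the following form. Suppose a vector field, continuous in time, maps a ball of fixed radius in $X_\sigma$ into $X_{\sigma'}$. Suppose its norm and Lipschitz constant are at most $K/(\sigma-\sigma')$ for all $0<\sigma'<\sigma\le\sigma_0$. Then data of half that radius in $X_{\sigma_0}$ give a solution that stays in the ball of $X_{\sigma_0/2}$ for a time $c/K$.

Take $b_j$ and $k_j/\sqrt h$ as unknowns, and remove the isometric flows of $c_j\partial_x$ and $\varepsilon P_j$ by passing to the interaction picture. In Eq. (14), the quotients $[b(x\pm\varepsilon)-b]/\varepsilon$ and $(k^\pm-k)/\varepsilon$ are bounded in norm by $b_x$ and $k_x$. Each term of $R$ therefore loses at most one derivative and carries a factor $O(\sqrt h)$. The same is true of Eq. (15) divided by $\sqrt h$, because $W_j$ vanishes to second order and $|\eta|\le h$.

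The theorem applies with $K=C\sqrt h$, and $2S\ll h^{-1/2}$. Hence $b_j$ and $k_j/\sqrt h$ are bounded in every $H^m$ throughout the collision. Integrating Eq. (15) and then Eq. (13) improves this to

$$
k_j=O(hS),\qquad b_j=A_j(\xi_j)+O(hS^2)\tag{16}
$$

in every $H^m$. The remaining estimates of this subsection are uniform in $x$ and hold for any fixed number of derivatives.

Expanding Eq. (14) and using $\varepsilon\le h^2$ gives

$$
D_jb_j=d_j\left(k_j\partial_xb_j+\tfrac12b_j\partial_xk_j\right)+O(h^2S^2).
$$

With $f_j=|A_j(\xi_j)|^2$, it follows that

$$
D_jk_j=-\eta f_l'+O(h^2S^2),\qquad D_j|b_j|^2=d_j\partial_x(f_jk_j)+O(h^2S^3).\tag{17}
$$

In the coordinates $(\xi_1,\xi_2)$ we have $D_1=w\partial_{\xi_2}$, $D_2=-w\partial_{\xi_1}$ and $\partial_x=\partial_{\xi_1}+\partial_{\xi_2}$. The first of Eqs. (17) integrates to

$$
\begin{aligned}
k_1&=-\frac\eta w\,[f_2(\xi_2)-f_2(\xi_1-wS)]+O(h^2S^3),\\
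k_2&=\frac\eta w\,[f_1(\xi_1)-f_1(\xi_2+wS)]+O(h^2S^3).
\end{aligned}
$$

The second term in $k_j$ is exponentially small in $S$ for $|\xi_j|\le wS/2$. After multiplication by $f_j$ it is exponentially small everywhere. The second of Eqs. (17) then gives

$$
|b_2|^2=f_2-\frac{\eta d_2}{w^2}\left[f_1f_2-f_2'\int_{\xi_1}^\infty f_1\right]+O(h^2S^4),\tag{18}
$$

where the bracket is exponentially small at the initial time.

Inserting these expressions in Eq. (13), we find for $|\xi_1|\le wS/2$

$$
w\,\partial_{\xi_2}\psi_1=-\eta f_2+\frac{\eta^2}{w^2}\left[d_2f_1f_2-d_2f_2'\int_{\xi_1}^\infty f_1+\frac{d_1}2f_2^2\right]+O(h^3S^4).
$$

We integrate from $\xi_2=\xi_1-wS$ to $\xi_1+wS$. In the explicit terms the limits can be sent to infinity with exponentially small error. Using $\int f_2=1$ and $\int f_2'=0$,

$$
\psi_1\big|_{s=S}=-\frac\eta w+\frac{\eta^2}{w^3}\left[d_2f_1+\frac{d_1}2\int f_2^2\right]+O(h^3S^5).
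$$

This is Eq. (9) for $j=1$. Reflecting the lattice and exchanging the species gives $j=2$.

### B. Separation of the species

We need a bound on the tails. Write $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Suppose that $i\partial_TY=PY+VY$ with $V$ real, and that $\|Y\|_{H^m}\le C_mL^m$ on $[0,T]$ for some $L\ge1$. If $\|\langle\xi\rangle^mY(0)\|_2\le C_m$, then

$$
\|\langle\xi/\ell\rangle^mY(T)\|_2\le C_m',\qquad\ell=1+LT.\tag{19}
$$

To see this, fix $\ell$ and put $g=\langle\xi/\ell\rangle^m$. Taylor expansion of $g(\xi\pm\varepsilon)$ gives

$$
\|[P,g]Y\|_2\le C\ell^{-1}\|\langle\xi/\ell\rangle^{m-1}Y_\xi\|_2+C\ell^{-2}\|gY\|_2 .
$$

On each unit interval use $\|Y_\xi\|_2\le C(N\|Y\|_2+N^{1-m}\|\partial_\xi^mY\|_2)$, with $N$ equal to $L\langle\xi/\ell\rangle$ at its centre. The potential $V$ does not contribute to the growth of $\|gY\|_2$, which therefore has derivative at most $C(L/\ell)(1+\|gY\|_2)$. Since $LT/\ell\le1$, Eq. (19) follows.

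The collision lasts a slow time $2\varepsilon S$, and Eq. (16) allows $L=hS/\varepsilon$. Thus $\ell=1+2hS^2$ is bounded, and so are all moments of $|U_j|^2=|b_j|^2$. By interpolation with Eq. (16), $b_j$ is bounded in the Schwartz space as a function of $\xi_j$. Since $S=\varepsilon^{-\delta}$, both $b_j$ and $U_j$ are $O(\varepsilon^\infty)$ for $|\xi_j|>wS/2$. This completes Result 2(a).

From now on let $L=h^2/\varepsilon$, so that $\varepsilon L\le\varepsilon^{2\alpha}$. By part (a), $\|U_j(S)\|_{H^m}\le C_mL^m$. Let $Y_j$ solve the uncoupled equation

$$
i\partial_TY=PY+\lambda|Y|^2Y,\qquad Y(0)=U_j(S).
$$

The usual product estimate gives

$$
\|Y(T)\|_{H^m}\le C_mL^m\exp\left(C_m\int_0^T\|Y\|_\infty^2\right).\tag{20}
$$

Let $\Pi$ project onto $|q|\le q_0/\varepsilon$, with $q_0$ so small that $P''\le-d/2$ there. By van der Corput's lemma the kernel of $\Pi e^{-iTP}$ is $O(|T|^{-1/2})$. This gives the Strichartz estimate $\|\Pi e^{-iTP}f\|_{L^4_TL^\infty_\xi}\le C\|f\|_2$ [15].

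As long as the integral in Eq. (20) is bounded, $\|(1-\Pi)Y\|_\infty\le C_m\varepsilon^{-1/2}(\varepsilon L)^m$ for every $m$. Duhamel's formula on a time interval $J$ then yields

$$
\|Y\|_{L^4_JL^\infty}\le C+C|J|^{1/2}\|Y\|^2_{L^4_JL^\infty}+O(\varepsilon^\infty).
$$

A continuity argument on finitely many intervals of small fixed length proves that, on $[0,T_0]$,

$$
\|Y\|_{L^4_TL^\infty_\xi}\le C,\qquad\|Y\|_{H^m}\le C_mL^m.\tag{21}
$$

By Eq. (19), $Y_j$ is localized on the scale $1+LT$, while the centres are $w(S+T/\varepsilon)$ apart. The ratio of these lengths is at most $\max(1/S,\varepsilon L)/w$. Hence the product $Y_1(\xi_1)Y_2(\xi_2)$ is $O(\varepsilon^\infty)$ in $L^2$ and, by interpolation, in $H^1$.

Let $e$ be the difference between the coupled and uncoupled lattice solutions. The real potential $\Lambda_{12}|z_l|^2$ acting on $e_j$ does not change its $\ell^2$ norm, so

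$$
\frac{d\|e\|}{dT}\le C\sum_j\|Y_j\|_\infty^2\|e\|+C\varepsilon^{-3}\|e\|^2+O(\varepsilon^\infty).
$$

Since $e(0)=0$, Gronwall's inequality and continuity give $e=O(\varepsilon^\infty)$. This is Result 2(b). Poisson summation and Eq. (21) also give

$$
\varepsilon^{-1}\sum_n|z_{j,n}|^4=\|Y_j\|_4^4+O(\varepsilon^\infty).\tag{22}
$$

If $\varepsilon\Lambda_{12}^2$ is bounded, then so is $L$, and $Y(0)-e^{i\Phi}B(0)=O(\varepsilon^{1/2}S^5)$ in $H^1$. Since $|P(q)+dq^2/2|\le C\varepsilon|q|^3$, Gronwall's inequality in $H^1$ propagates this bound. This proves Result 2(c) and the case $\beta=0$ of Result 3.

### C. Survival and destruction

Let $\beta$ be finite. The substitution $B=\sqrt{\kappa/2}\,Q(X,t)$, with $X=\kappa\xi$ and $t=-d\kappa^2T$, gives

$$
iQ_t+\tfrac12Q_{XX}+|Q|^2Q=0,\qquad Q(X,0)=\operatorname{sech}X\;e^{i\beta\operatorname{sech}^2X}.
$$

The associated Zakharov-Shabat problem [16] is

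$$
v_1'=-i\zeta v_1+Qv_2,\qquad v_2'=-Q^*v_1+i\zeta v_2,
$$

with $v\sim(e^{-i\zeta X},0)$ as $X\to-\infty$. The coefficient $a(\zeta)=\lim_{X\to\infty}e^{i\zeta X}v_1$ is analytic in the upper half-plane, continuous up to the real axis, and tends to one at infinity. It is conserved in time. Since $Q$ is even, evaluating the Wronskian at $X=0$ gives

$$
a(\zeta)=v_1(0;\zeta)\,v_1(0;-\zeta^*)^*-v_2(0;\zeta)\,v_2(0;-\zeta^*)^*.\tag{23}
$$

In particular $a$ is real on the imaginary axis.

A zero $\zeta_0$ with $\operatorname{Im}\zeta_0>0$ is an eigenvalue of a self-adjoint operator plus a perturbation of norm $\|Q\|_\infty$. Hence $\|Q(t)\|_\infty\ge\operatorname{Im}\zeta_0$ for all $t$. The conservation laws bound $\|Q_X\|_2$, and $\|Q\|_\infty^3\le C\|Q\|_4^2\|Q_X\|_2$. Such a zero therefore implies $I_j>0$.

Conversely, for Schwartz data such that $a$ has no zero in the closed upper half-plane, $\|Q(t)\|_\infty=O(|t|^{-1/2})$ [17]. In that case $I_j=0$.

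Introduce $\theta=\int_{-\infty}^X\operatorname{sech}X'\,dX'$, so that $\operatorname{sech}X=\sin\theta$. Setting $v=\exp(\tfrac i2\beta\sin^2\theta\,\sigma_z)\varphi$ gives the two-level problem

$$
i\frac{d\varphi}{d\theta}=(K\sigma_z-\sigma_y)\varphi,\qquad K=\frac\zeta{\sin\theta}+\frac\beta2\sin2\theta,\qquad0<\theta<\pi.\tag{24}
$$

*Survival for $0<\beta\le2$.* At $\zeta=0$ this is a resonantly driven Rabi problem, and $a(0)$ is half the trace of its propagator over one period. We use Shirley's Floquet matrix [18].

Let $-\sigma_y\chi_\pm=\pm\chi_\pm$ and $\sigma_z\chi_\pm=\chi_\mp$. On the orthonormal vectors $e_n=(-i)^ne^{2in\theta}\chi_{(-1)^n}$, the Floquet operator minus one acts as

$$
\mathcal Je_n=4\lfloor n/2\rfloor e_n+4y(e_{n+1}+e_{n-1}),\qquad y=\beta/16 .
$$

This operator is self-adjoint with discrete spectrum. Each eigenvalue $E$ gives a Floquet multiplier $-e^{-i\pi E}$, so $a(0)=-\cos\pi E$.

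For the trial vector $\phi=e_0+ye_{-1}+y^2(e_{-2}-e_2)$ we have

$$
\mathcal J\phi=4y\left[(1-y^2)e_1+y(e_0-e_2)+y^2(e_{-3}+e_{-1}-e_3)\right].
$$

Some eigenvalue therefore satisfies

$$
E^2\le16y^2\frac{1+4y^4}{1+y^2+2y^4}<\frac14\qquad(0<y\le1/8).
$$

Thus $a(0)<0$. Since $a(i\infty)=1$, there is a zero on the positive imaginary axis.

*Destruction for $\beta\ge128$.* For real $\zeta$ put $\Theta=\arctan|\varphi_2/\varphi_1|$. It starts at zero and obeys $|d\Theta/d\theta|\le1$.

A better bound holds on any interval where $K\ne0$. The Bloch vector has polar angle $2\Theta$ and precesses about an axis tilted from the pole by $\vartheta=\operatorname{arccot}|K|$. Its angle to that axis changes by at most the total variation of $\vartheta$. The increase of $\Theta$ over the interval is therefore at most

$$
\tfrac12\left(\vartheta_{\rm start}+\vartheta_{\rm end}+\operatorname{Var}\vartheta\right)\le\sum\frac1{|K|},\tag{25}
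$$

where the sum runs over the local minima of $|K|$, including those at the endpoints.

Let $\Theta_\zeta$ be the value at $\theta=\pi/2$. In each of three cases we apply Eq. (25) on one interval and $|d\Theta/d\theta|\le1$ elsewhere.

1. Let $\zeta\ge0$. On $[0.09,\pi/2-0.09]$ we have $K\ge64\sin0.18>11.4$. Critical points of $K$ satisfy $\zeta/\beta=\sin^2\theta\cos2\theta/\cos\theta$. Where it is positive, the right side is strictly log-concave in $\sin^2\theta$. There are thus at most two critical points and at most two local minima, and $\Theta_\zeta\le0.18+2/11.4<0.36$.

2. Let $\zeta\le-0.23\beta$. On $(0,0.49]$, $K$ is negative and increasing, with $|K(0.49)|>0.073\beta$. Hence $\Theta_\zeta\le\pi/2-0.49+0.108$.

3. Let $-0.23\beta<\zeta<0$. On $[0.62,1.24]$, $K$ is concave, with endpoint values above $0.077\beta$ and $0.063\beta$. Hence $\Theta_\zeta\le\pi/2-0.62+0.226$.

It follows that $\Theta_\zeta+\Theta_{-\zeta}<\pi/2$ for every real $\zeta$. The ratio $r(\zeta)=v_2(0;\zeta)/v_1(0;\zeta)$ therefore satisfies $|r(\zeta)r(-\zeta)|<1$ on the real axis.

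For $\operatorname{Im}\zeta>0$ we have $d\Theta/dX\le|Q|-\operatorname{Im}\zeta\,\sin2\Theta$. The half-line carries area $\int|Q|=\pi/2$, so $v_1(0;\zeta)\ne0$. This is the area bound of Klaus and Shaw [19].

The function $r(\zeta)r(-\zeta^*)^*$ is thus analytic in the upper half-plane and vanishes at infinity. By the maximum principle its modulus is below one. Equation (23) now shows that $a$ has no zero in the closed upper half-plane.

### D. Very strong coupling

It remains to treat $\beta_j\to\infty$, where Result 2(c) does not apply. By Eq. (9), $Y(0)$ is an amplitude bounded in the Schwartz space times a phase factor $e^{i\Phi_j+i\beta_jG}$. On compact sets $G\to\operatorname{sech}^2\kappa\xi$ with all derivatives.

In the Fourier integral of $Y(0)$, the tails and small neighbourhoods of the two inflection points contribute arbitrarily little. On the remainder, van der Corput's lemma gives $O(\beta_j^{-1/2})$ uniformly in $q$. Hence $\sup_q|\hat Y(q,0)|\to0$.

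Let $Z=\Pi e^{-iTP}Y(0)$. For frequencies in the range of $\Pi$ with $q_1+q_2=q_3+q_4$,

$$
|P(q_1)+P(q_2)-P(q_3)-P(q_4)|\ge\tfrac12d\,|q_1-q_3|\,|q_2-q_3| .
$$

Write $\int e^{-T^2}\|Z\|_4^4\,dT$ in Fourier variables, and use $2|\hat Y_1\hat Y_2\hat Y_3\hat Y_4|\le|\hat Y_1\hat Y_2|^2+|\hat Y_3\hat Y_4|^2$, where $\hat Y_i=\hat Y(q_i,0)$. Integration over $T$ and $q_3$ gives

$$
\int_0^{T_0}\|Z\|_4^4\,dT\le C\iint\frac{|\hat Y_1|^2|\hat Y_2|^2}{1+|q_1-q_2|}\,dq_1dq_2\le C\sup_q|\hat Y(q,0)|\to0 .
$$

The equation for $Y$ gives

$$
\frac d{dT}\|Y-Z\|_2^2\le2\lambda\|Y\|_4^3\|Z\|_4 .
$$

Together with Eq. (21), this shows that $Y-Z\to0$ in $L^2$, uniformly on $[0,T_0]$. Both functions are bounded in $L^4_TL^\infty_\xi$, so $\int_0^{T_0}\|Y\|_4^4\,dT\to0$. Equation (22) then gives $I_j=0$, which completes the proof of Result 3.

### E. Discussion

The wells and barriers of the negative-mass picture [3] are of first order in $\Lambda_{12}$. In a fast collision they leave only a uniform phase and a small displacement. The damage is done at second order. Breather 1 changes the speed, and hence the density, of the atoms crossing it, as Eq. (18) shows. That density change acts back on breather 1 with a second factor of $\Lambda_{12}$, so the sign of the coupling drops out.

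Since $\beta_1/\beta_2=(d_2/d_1)^2\Lambda_{11}/\Lambda_{22}$, a larger effective mass makes a breather more fragile. If this ratio exceeds 64, Result 3 gives a range of couplings in which breather 1 is destroyed and breather 2 survives. The Rb-K parameter ratios of Ref. [3], applied to broad breathers with $\cos p_1=-1$ and $\cos p_2=-0.9$, give about 82. The rubidium breather is then the one destroyed.

For the ytterbium scan of Ref. [3], Eq. (11) gives $\Lambda_1^c\approx3.4$ and $\Lambda_2^c\approx2.5$, while destruction was reported near $\Lambda_{12}=6$. Only the order of magnitude can be compared. Those collisions are too energetic for Result 1 and too slow for the limit taken in Section IV.

Several questions remain open. We have not proved the outcome for $\Lambda_j^c<|\Lambda_{12}|<8\Lambda_j^c$. The splitting and symbiotic breathers seen at intermediate speeds are not covered. Results 2 and 3 assume analytic initial profiles, so they do not address amplification of noise. They describe any fixed number of breather periods, with the order of limits given in Eq. (12).

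## VI. Conclusion

We have obtained the outcome of a fast collision between broad breathers of two species directly from the lattice equations, up to couplings at which both are destroyed. The fate of each breather depends on the single number $\beta_j=d_l\Lambda_{jj}\Lambda_{12}^2/(4d_jw^3)$. This determines how the destruction threshold scales with velocity, effective masses and self-interaction, and fixes its constant within a factor of eight.

The effect of strong attraction depends on the speed. Slow breathers satisfying Eq. (8) stay localized and never pass each other. Fast breathers pass through each other and, for $|\Lambda_{12}|\ge8\Lambda_j^c$ within the range (6), disperse.
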